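\documentclass[12pt,reqno]{amsart}
\usepackage{times,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\sign}{\operatorname{sign}}
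\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dg}{\rightsquigarrow}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newenvironment{Proof}{\par\noindent{\bf Proof:}}%
  {\hspace*{\fill}\nobreak$\Box$\par\medskip}
\newenvironment{ProofOf}[1]{\par\noindent{\bf Proof of #1:}}%
  {\hspace*{\fill}\nobreak$\Box$\par\medskip}
\renewcommand{\theenumi}{\roman{enumi}}

\title[Models and covering maps for genus one curves]%
{Models and covering maps for \\ genus one curves of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fisher attaches to a genus one normal curve of degree $n$ an alternating
matrix of quadratic forms, whose invariants $c_4$ and $c_6$ give the
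Jacobian. We determine which matrices arise: a divergence-free matrix
comes from a curve if and only if it satisfies an associative law and
$c_4^3 \ne c_6^2$. We then construct, for every $n$, covariants of the
matrix that define the $n$-covering map to the Jacobian. The quadrics
expressing the associative law define the closure of the space of
Fisher's matrices, as a scheme, away from $c_4=c_6=0$. For $n \ge 8$ no
set of quadrics defines the whole closure.
\end{abstract}

\maketitle

\section*{Introduction}

A smooth genus one curve $C$, with a rational divisor $H$ of degree
$n \ge 2$, is an $n$-covering of its Jacobian $E$ via
$P \mapsto [nP-H]$. When $n$ is small, invariant theory tells us three
things about this situation. First, there is an explicit space of models,
and a model defines such a curve exactly when its discriminant is
non-zero. Secondly, the invariants of the model give an equation for $E$.
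Thirdly, its covariants give the covering map.

For $n=2,3,4$ the models are binary quartics, ternary cubics and pairs of
quaternary quadrics. The formulae are classical, and their application to
Jacobians goes back to Weil \cite{Weil}; see \cite{Mc+} for a survey. For
$n=5$ the models are $5\times5$ alternating matrices of linear forms, and
all three statements were proved by Fisher \cite{g1inv}, \cite{invenqII}.

In \cite{jac} Fisher proved the second statement for every $n \ge 3$. To
the genus one normal curve $C \subset \PP^{n-1}$ embedded by $|H|$ he
attaches an $n \times n$ alternating matrix of quadratic forms $\Omega$,
and he shows that $E$ is the curve
$y^2 = x^3 - 27c_4(\Omega)x - 54 c_6(\Omega)$ for explicit polynomials
$c_4$ and $c_6$. His theorem does not say which matrices occur, nor does
it give the covering map. On the first point, he observes in his
introduction that the space of these matrices appears to be defined by
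$d_1+d_2$ quadrics, where
\[ d_1 = (n^2-1)(n^2-4)(n^2-9)/36, \qquad d_2 = (n^2-1)^2(n^2-9)/9, \]
and he records a suggestion of Bhargava that $d_2$ of them express an
associative law, as in \cite{quintic}.

There has since been further work on these matrices. Polishchuk
\cite{Pol} identified $\Omega$ with the Feigin--Odesskii Poisson bracket
of $C$. Fisher and Radi\v{c}evi\'c \cite{FR} computed the ring of rank $n$
defined by $n$ points in $\PP^{n-2}$ from their minimal free resolution.
Radi\v{c}evi\'c \cite{Rad} applied this to the hyperplane sections of $C$,
and for odd $n$ obtained a formula for the Jacobian from the resolution of
$C$ itself. These results take the curve as given. As for the covering
map, Anderson \cite{And} described it for all $n$ by Wronskians of
rational functions on $C$, but to our knowledge formulae by covariants
were known only for $n \le 5$.

Here we prove the first and third statements for every $n \ge 3$. The
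hypothesis in Fisher's theorem that $\Omega$ comes from a curve turns out
to be equivalent, for a divergence-free matrix, to the $d_2$ quadrics of
an associative law together with $c_4^3 \ne c_6^2$. This confirms
Bhargava's suggestion, and shows that the other $d_1$ quadrics are not
needed. The conclusion of Fisher's theorem is strengthened to a syzygy
$Y^2 = X^3 - 27c_4XZ^4 - 54c_6Z^6$ between explicit covariants on $C$. We
also show that the $d_2$ quadrics define the Zariski closure of the space
of matrices away from $c_4=c_6=0$, and that for $n \ge 8$ this restriction
cannot be removed, whichever quadrics are added. We do not decide whether
quadrics define the whole closure when $n=5,6,7$.

Section~\ref{sec:stat} contains the precise statements. In
Sections~\ref{sec:alg} and~\ref{sec:hyp} we interpret the associative law
as defining a degree $n$ cover of the dual projective space. Either this
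cover comes from a genus one normal curve or, as we show in
Section~\ref{sec:deg}, the matrix degenerates to one with $c_4^3=c_6^2$.
The proof of the criterion is completed in Section~\ref{sec:pf}. The
covering map is computed in Section~\ref{sec:cov}, and the closure is
studied in Section~\ref{sec:space}. One proposition about finite covers
is used in advance of its proof, which is given in
Section~\ref{sec:covers}.

As in \cite{jac}, the base field $K$ has characteristic $0$. Throughout,
$n \ge 3$ and invariant differentials are non-zero. We write $\PP(U)$ for
the space of lines in a vector space $U$.

\section{Statement of results}
\label{sec:stat}

Let $V$ be the space of linear forms in $x_1,\ldots,x_n$, and let
$\eps_1,\ldots,\eps_n$ be the dual basis of $V^*$, so that
$\PP^{n-1} = \PP(V^*)$. By a {\em matrix} we mean an $n \times n$
alternating matrix of quadratic forms, or equivalently an alternating
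bilinear map $\Omega : V \times V \to S^2V$, with
$\Omega(x_i,x_j) = \Omega_{ij}$. The group $\PGL_n$ acts on such maps. For
a quadratic form $q$ we write $q(a,b)$ for the symmetric bilinear form
with $q(a,a) = q(a)$. Following \cite{jac} we put
\[ M_{ij} = \sum_{r,s} \frac{\partial \Omega_{ir}}{\partial x_s}
   \frac{\partial \Omega_{js}}{\partial x_r}, \qquad
   N_{ijk} = \sum_r \frac{\partial M_{ij}}{\partial x_r}\Omega_{rk}, \]
and define the invariants
\begin{align*}
c_4(\Omega) &= \frac{3(n-2)^2}{2^4 n \binom{n+3}{5}} \sum_{i,j,r,s}
 \frac{\partial^2 M_{ij}}{\partial x_r \partial x_s}
 \frac{\partial^2 M_{rs}}{\partial x_i \partial x_j}, \\
c_6(\Omega) &= \frac{-(n-2)^3}{2^6 n \binom{n+5}{7}} \sum_{i,j,k,r,s,t}
 \frac{\partial^3 N_{ijk}}{\partial x_r \partial x_s \partial x_t}
 \frac{\partial^3 N_{rst}}{\partial x_i \partial x_j \partial x_k},
\end{align*}
and $\Delta = (c_4^3-c_6^2)/1728$. Let $E_\Omega$ be the curve
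$y^2 = x^3 - 27c_4(\Omega)x - 54c_6(\Omega)$. The result we improve is the
following.

\begin{Theorem}[{Fisher \cite[Sections 1 and 2]{jac}}]
\label{thm:fisher}
Let $C \subset \PP^{n-1}$ be a genus one normal curve of degree $n$ with
invariant differential $\omega$. Let $\nabla$ be the Jacobian matrix of
the one or two forms defining the largest higher secant variety of $C$
other than $\PP^{n-1}$. There is a unique matrix
$\Omega = \Omega(C,\omega)$ whose columns generate the kernel of $\nabla$,
and such that $\omega = x_j^2\, d(x_i/x_j)/\Omega_{ij}$ for all $i \ne j$.
Its formation commutes with changes of co-ordinates. Over $\Kbar$ we have
$(C,\omega) \cong (E_\Omega, 3dx/y)$, and $E_\Omega$ is the Jacobian of
$C$.
\end{Theorem}

A matrix is {\em divergence-free} if
$\sum_i \partial\Omega_{ij}/\partial x_i = 0$ for all $j$. These matrices
form a vector space $\cW$ of dimension $(n^2-1)(n^2-4)/4$. For
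$\ell = \sum \ell_i x_i \in V$ we define a commutative product
$\circ = \circ_\ell$ on $V^*$ by
\[ f(a \circ b) = \Omega(\ell,f)(a,b) \qquad \text{for all } f \in V. \]
It takes values in $\ell^\perp = \{a \in V^* : \ell(a)=0\}$. Put
$M_\ell = \sum \ell_i\ell_j M_{ij}$. The {\em associative law} is the
condition that
\begin{equation}
\label{law}
(a \circ b) \circ c - a \circ (b \circ c)
 = \frac{M_\ell(b,c)\,a - M_\ell(a,b)\,c}{4(n-2)}
\end{equation}
for all $\ell \in V$ and all $a,b,c \in \ell^\perp$. These equations are
quadratic in $\Omega$. They span a space of $d_2$ quadrics
(Lemma~\ref{lem:count}), and we write $\cQ \subset \cW$ for the subscheme
they define.

\begin{Theorem}
\label{thm:crit}
Let $\Omega$ be a matrix with coefficients in $K$. The following are
equivalent.
\begin{enumerate}
\item $\Omega = \Omega(C,\omega)$ for a genus one normal curve
$C \subset \PP^{n-1}$ and an invariant differential $\omega$, both defined
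over $K$.
\item $\Omega \in \cQ(K)$ and $\Delta(\Omega) \ne 0$.
\end{enumerate}
When these conditions hold, the pair $(C,\omega)$ is unique.
\end{Theorem}

To define the covariants we identify $S^2V$ with the symmetric tensors via
$fg \mapsto \frac12(f \otimes g + g \otimes f)$. Let $\tau$ swap the
factors of $V \otimes V$, and define endomorphisms $T$, $S$ and $R$ of
$V \otimes V$ by
\[ T(x_i \otimes x_j) = \Omega_{ij}, \qquad
 S(x_i \otimes x_j) = \frac14 \sum_{r,s}
 \frac{\partial \Omega_{ir}}{\partial x_s} \otimes
 \frac{\partial \Omega_{js}}{\partial x_r}, \qquad
 R = (n-2\tau)^{-1}S. \]
Put $T_0 = T$ and $T_{m+1} = RT_m - T_mR$. Since $R$ commutes with $\tau$,
the $T_m(x_i \otimes x_j)$ are the entries of an alternating matrix of
quadratic forms. We put
\[ \mathbf{x} = \sum_i x_i\eps_i, \qquad
   \beta_m = \sum_{i<j} T_m(x_i \otimes x_j)\, \eps_i \wedge \eps_j, \]
and define forms $Z$, $X$, $Y$ of degrees $n$, $2n$, $3n$ in
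$x_1,\ldots,x_n$ by
\begin{equation}
\label{defZ}
Z \; \eps_1 \wedge \ldots \wedge \eps_n =
\begin{cases}
\beta_0 \wedge \beta_2 \wedge \ldots \wedge \beta_{n-2}
  & \text{if $n$ is even,} \\
\mathbf{x} \wedge \beta_1 \wedge \beta_3 \wedge \ldots \wedge \beta_{n-2}
  & \text{if $n$ is odd,}
\end{cases}
\end{equation}
\begin{align*}
X &= \frac{9(n-2)}{n^2(n-1)} \sum_{i,j}
 \left( \frac{\partial Z}{\partial x_i}\frac{\partial Z}{\partial x_j}
 - Z \frac{\partial^2 Z}{\partial x_i \partial x_j} \right) M_{ij}, \\
Y &= \frac{3}{n^2} \sum_{i,j}
 \frac{\partial X}{\partial x_i}\frac{\partial Z}{\partial x_j}\,\Omega_{ij}.
\end{align*}
They are covariants for $\operatorname{SL}_n$, of degrees $\binom n2$,
$2\binom n2+2$ and $3\binom n2+3$ in the coefficients of $\Omega$.

\begin{Theorem}
\label{thm:cov}
Let $\Omega \in \cQ(K)$ with $\Delta(\Omega) \ne 0$, and let $(C,\omega)$
be the corresponding pair. Then
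\[ Y^2 = X^3 - 27c_4(\Omega)XZ^4 - 54c_6(\Omega)Z^6 \qquad \text{on } C, \]
and $Y$ and $Z$ have no common zero on $C$. The morphism
\[ \pi = (XZ:Y:Z^3) : C \to E_\Omega \]
is the $n$-covering map. That is, if
$\gamma : (C,\omega) \to (E_\Omega,3dx/y)$ is an isomorphism over $\Kbar$
and $P_1+\ldots+P_n$ is a hyperplane section, then
$\pi(P) = n\gamma(P) - \sum \gamma(P_i)$.
\end{Theorem}

\begin{Corollary}
\label{cor:orbits}
Let $E/K$ be an elliptic curve $y^2 = x^3-27c_4x-54c_6$. The
$\PGL_n(K)$-orbits of points of $\cQ(K)$ with invariants $c_4$ and $c_6$
are in bijection with the isomorphism classes of pairs $(C,[H])$, where
$C$ is a torsor under $E$ and $H$ is a $K$-rational divisor on $C$ of
degree $n$.
\end{Corollary}

\begin{Proof}
By Theorems~\ref{thm:fisher} and~\ref{thm:crit} the orbits classify
triples $(C,[H],\omega)$ over $K$ with $(C,\omega) \cong (E,3dx/y)$ over
$\Kbar$. Such an isomorphism is unique up to translation, and so
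transports the translation action of $E$ to an action on $C$ defined over
$K$. Conversely a torsor structure determines $\omega$.
\end{Proof}

These pairs are the elements of $H^1(K,E[n])$ with trivial obstruction,
and over a number field they include the $n$-Selmer group; see
\cite{CFOSS}.

Our last result concerns the Zariski closure $\cS$, with its reduced
structure, of the set of all matrices $\Omega(C,\omega)$.

\begin{Theorem}
\label{thm:space}
Suppose $K$ is algebraically closed.
\begin{enumerate}
\item Away from the locus $c_4=c_6=0$, the scheme $\cQ$ is smooth and
irreducible of dimension $n^2+1$, and is equal to $\cS$.
\item If $n \ge 8$ then $\cS$ is not the set of common zeros of any
collection of quadrics.
\end{enumerate}
\end{Theorem}

\begin{Remark}
By \cite[Theorem A]{Pol} the bracket $\{x_i,x_j\} = \Omega_{ij}$ satisfies
the Jacobi identity for $\Omega \in \cS$. So away from $c_4=c_6=0$ the
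Jacobi identity is a consequence of the associative law.
\end{Remark}

Theorems~\ref{thm:cov} and~\ref{thm:space} may be checked over a finitely
generated field, and then after embedding that field in $\C$. The
corresponding reduction for Theorem~\ref{thm:crit} is made in
Section~\ref{sec:pf}. Everywhere else we now take $K=\C$.

\section{Algebras of rank $n$}
\label{sec:alg}

A matrix is {\em trivial} if it has the form
$(f,g) \mapsto \theta(f)g - f\theta(g)$ with $\theta \in \End V$. For any
matrix, the endomorphism
$\Div \Omega : x_j \mapsto \sum_i \partial\Omega_{ij}/\partial x_i$ of $V$
has trace zero, and for a trivial matrix it is $\tr\theta - n\theta$. So
the trivial matrices form a $\PGL_n$-stable complement to $\cW$, of
dimension $n^2-1$.

\begin{Lemma}
\label{lem:div}
Let $\Phi : V \to S^2V$ be a linear map such that $\Phi(\ell)$ vanishes on
$\ell^\perp$ for all $\ell$. Then $\Phi$ is multiplication by a fixed
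linear form. In particular a matrix is determined by the products
$\circ_\ell$ on the hyperplanes $\ell^\perp$.
\end{Lemma}

\begin{Proof}
The polynomial $\Phi(\ell)(a)$ on $V \times V^*$ is divisible by the
irreducible polynomial $\ell(a)$. This gives the first statement. If all
the products vanish then $\Omega(\ell,f) = \ell\,\alpha(f)$, and putting
$f=\ell$ gives $\alpha=0$.
\end{Proof}

We call a matrix, divergence-free or not, {\em associative} if for each
$\ell \ne 0$ there is a symmetric bilinear form $\langle\,,\rangle$ on
$\ell^\perp$ with
\begin{equation}
\label{assoc}
(a \circ b) \circ c - a \circ (b \circ c)
 = \langle b,c \rangle a - \langle a,b \rangle c
 \qquad \text{for all } a,b,c \in \ell^\perp.
\end{equation}
Let $\mu_a$ be the map $b \mapsto a \circ b$. Its image lies in
$\ell^\perp$, so the traces below may be taken on either $\ell^\perp$ or
$V^*$. Taking the trace of \eqref{assoc} as a function of $c$ gives
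\begin{equation}
\label{form}
(n-2) \langle a,b \rangle = \tr(\mu_a\mu_b) - \tr \mu_{a \circ b}.
\end{equation}
From the definitions,
\begin{equation}
\label{traces}
\tr\mu_a = -\tfrac12 (\Div\Omega)(\ell)(a), \qquad
\tr(\mu_a\mu_b) = \tfrac14 M_\ell(a,b).
\end{equation}
So $\cQ(\C)$ is the set of associative divergence-free matrices.

\begin{Lemma}
\label{lem:algebra}
Condition \eqref{assoc} holds if and only if
$A_\ell = \C \oplus \ell^\perp$, with identity $1 \in \C$ and product
$ab = \langle a,b \rangle + a \circ b$ for $a,b \in \ell^\perp$, is an
associative algebra.
\end{Lemma}

\begin{Proof}
The condition says that all associators $[a,b,c] = (ab)c-a(bc)$ lie in
$\C$. In any algebra
\[ a[b,c,d] + [a,b,c]d = [ab,c,d] - [a,bc,d] + [a,b,cd]. \]
Reducing modulo $\C$, with $a,d \in \ell^\perp$ linearly independent,
gives $[a,b,c]=0$.
\end{Proof}

Let $\cT$ be the tangent bundle of $\PP(V)$. The fibre of $\cT^*$ at
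$[\ell]$ is $\C\ell \otimes \ell^\perp$. Since $\circ$ is linear in
$\ell$, and $\langle\,,\rangle$ is quadratic in $\ell$ by \eqref{form},
the rule
\[ (\ell \otimes a)(\ell \otimes b)
   = \langle a,b \rangle + \ell \otimes (a \circ b) \]
makes $\cA_\Omega = \cO \oplus \cT^*$ a sheaf of commutative algebras on
$\PP(V)$, with fibres $A_\ell$.

Adding a trivial matrix to $\Omega$ adds $\psi(a)b + \psi(b)a$ to
$a \circ b$, where $\psi = \theta(\ell)/2$. This amounts to replacing the
complement $\ell^\perp$ of $\C$ in $A_\ell$ by $\{a + \psi(a)\}$. It
therefore preserves associativity and the isomorphism class of
$\cA_\Omega$. In particular the associative matrices form a closed set.
Every complement to $\cO$ in $\cA_\Omega$ arises in this way, since every
vector field on $\PP(V)$ comes from $\End V$.

\begin{Lemma}
\label{lem:iso}
If $\Omega,\Omega' \in \cQ(\C)$ and $\cA_\Omega \cong \cA_{\Omega'}$ as
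$\cO$-algebras, then $\Omega' = \la\Omega$ for some $\la \in \C^\times$.
\end{Lemma}

\begin{Proof}
By \eqref{traces}, $\cT^*$ is the kernel of the trace map on either
algebra. So the isomorphism restricts to an automorphism of $\cT^*$, which
is a scalar. Now apply Lemma~\ref{lem:div}.
\end{Proof}

The next lemma is only needed for the comparison with \cite{jac}.

\begin{Lemma}
\label{lem:count}
The equations \eqref{law} span a space of quadrics of dimension $d_2$. In
particular $\cQ=\cW$ if $n=3$.
\end{Lemma}

\begin{Proof}
Fix $\ell$. The difference of the two sides of \eqref{law} is a tensor on
$\ell^\perp$ that is alternating in $a$ and $c$, has cyclic sum zero, and
has trace zero in $c$, hence also in $a$ and $b$. Such tensors vanish if
$n=3$. If $n \ge 4$ they form the irreducible representation of
$\GL(V/\C\ell)$ with highest weight $(2,1,0,\ldots,0,-1)$. Our tensor is
quadratic in $\ell$. By the Borel--Weil theorem it is therefore a section
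of a homogeneous bundle whose sections form the irreducible representation
of $\GL(V)$ with highest weight $(2,1,0,\ldots,0,-1,-2)$. By Weyl's
formula this has dimension $d_2$. So the quadrics span a space of
dimension $0$ or $d_2$, and for $n \ge 4$ the first possibility is
excluded by Theorem~\ref{thm:space}(i).
\end{Proof}

\section{Hyperplane sections}
\label{sec:hyp}

Let $C \subset \PP^{n-1}$ be a genus one normal curve with invariant
differential $\omega$. We may write $C = \C/\Pi$ in such a way that
$n.0$ is a hyperplane section and $\omega = dz/(n-2)$. Let $\sigma$,
$\zeta$, $\wp$ be the Weierstrass functions of the lattice $\Pi$. We
identify $V$ with the space of entire functions $f$ such that $f/\sigma^n$
is $\Pi$-periodic, and write $\mathbf{x}(z) \in V^*$ for evaluation at
$z$. Elements of $V \otimes V$ are then functions of $(z,w)$, and a
quadratic form $q$ is the function $q(\mathbf{x}(z),\mathbf{x}(w))$. Put
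$\delta = \partial/\partial z - \partial/\partial w$.

\begin{Lemma}
\label{lem:theta}
The matrix $\Omega = \Omega(C,\omega)$ is given by
\begin{equation}
\label{theta}
\Omega(f,g) = \big(n\zeta(z-w) - \delta\big)\big(f(z)g(w) - g(z)f(w)\big).
\end{equation}
\end{Lemma}

\begin{Proof}
Take $x = \wp$ and $y = \wp'/2$. By \cite[Sections 5 and 6]{jac}, $\Omega$
is proportional to the map, there written $2A-nB$, which on the elliptic
functions $F = f/\sigma^n$ and $G = g/\sigma^n$ is
\[ \left( n\,\frac{y(z)+y(w)}{x(z)-x(w)} - \delta \right)
   \big(F(z)G(w) - G(z)F(w)\big). \]
The fraction equals $\zeta(z-w) - \zeta(z) + \zeta(w)$. Multiplying by
$\sigma(z)^n\sigma(w)^n$ gives the right side of \eqref{theta}. On the
diagonal this is $(n-2)(f'g-fg')$, so the scaling is correct.
\end{Proof}

The {\em incidence variety}
$\cX_C = \{(P,[\ell]) \in C \times \PP(V) : \ell(P)=0\}$ is a projective
bundle over $C$, and is finite and flat of degree $n$ over $\PP(V)$. This
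cover is studied, for example, in \cite[Section 2]{FMW}.

\begin{Proposition}
\label{prop:smooth}
Let $\Omega = \Omega(C,\omega)$. Then $\Omega \in \cQ(\C)$ and
$\Spec\cA_\Omega \cong \cX_C$ over $\PP(V)$. If $\ell=0$ meets $C$ in $n$
distinct points, then these are represented by vectors $p_1,\ldots,p_n$,
spanning $\ell^\perp$, such that
\begin{equation}
\label{table}
p_i \circ p_i = (n-2)p_i, \qquad p_i \circ p_j = -p_i-p_j \quad (i \ne j),
\end{equation}
and the primitive idempotents of $A_\ell$ are the $(1+p_i)/n$.
\end{Proposition}

\begin{Proof}
Let $\ell \ne 0$ cut out the divisor $H$. For $\phi \in H^0(\cO_H)$ define
$a_\phi \in \ell^\perp$ by
\[ f(a_\phi) = \sum_{P \in H} \operatorname{Res}_P (\phi f \, dz/\ell). \]
The residue pairing between $H^0(\cO_H)$ and $H^0(\cO_H(1))$ is perfect,
and $V/\C\ell$ is a hyperplane in the second space. By the residue theorem
its annihilator is the constants. So
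$\rho : \phi \mapsto (\tr\phi + a_\phi)/n$ is a linear isomorphism
$H^0(\cO_H) \to \C \oplus \ell^\perp$. As $\ell$ varies we obtain an
isomorphism of vector bundles from the direct image of $\cO_{\cX_C}$ to
$\cO \oplus \cT^*$.

Suppose $H$ consists of distinct points $z_1,\ldots,z_n$, with idempotents
$e_1,\ldots,e_n$. Then $\rho(ne_i-1) = p_i$, where
$p_i = \mathbf{x}(z_i)/\ell'(z_i)$. By \eqref{theta} the value of
$\Omega(\ell,f)$ at $(z_i,z_j)$ is $(n-2)\ell'(z_i)f(z_i)$ if $i=j$, and
$-\ell'(z_i)f(z_j) - \ell'(z_j)f(z_i)$ otherwise. This is \eqref{table}.
Modulo constants the elements $ne_i-1$ have the same multiplication table.
So \eqref{assoc} holds for this $\ell$, and $\rho$ is an isomorphism of
algebras. By \eqref{form} and continuity the same is true for all $\ell$.

Finally \eqref{table} gives $\tr\mu_{p_i}=0$. By \eqref{traces},
$\Div\Omega$ sends a general $\ell$ to a multiple of itself. It is
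therefore a scalar, and having trace zero it vanishes.
\end{Proof}

For the converse we use the following proposition, which is proved in
Section~\ref{sec:covers}. For $n=3$, normal covers of this type were
studied by Shirane \cite{Shi}.

\begin{Proposition}
\label{prop:three}
Let $\Omega \in \cQ(\C)$ and $\cX = \Spec\cA_\Omega$. Then one of the
following holds.
\begin{enumerate}
\item $\cX \cong \cX_C$ over $\PP(V)$, for a genus one normal curve
$C \subset \PP^{n-1}$.
\item Every $A_\ell$ is a local ring.
\item There is a generically surjective homomorphism of commutative
$\cO$-algebras $\cA_\Omega \to \cB$, where
$\cB = \cO.1 \oplus \cO(-1)^k$ as a module and $1 \le k \le n-1$.
\end{enumerate}
\end{Proposition}

\section{Degenerations}
\label{sec:deg}

Let $\Lambda$ be the matrix with entries
\[ \Lambda_{ij} = \big(n\sign(j-i) - 2(j-i)\big)x_ix_j. \]
It is divergence-free, and differs from $(n\sign(j-i)x_ix_j)$ by a trivial
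matrix. It is shown in \cite[Section 8]{jac} that
\begin{equation}
\label{invLambda}
c_4(\Lambda) = (n-2)^4, \qquad c_6(\Lambda) = -(n-2)^6.
\end{equation}
We write $\Omega \dg \Omega'$ if $\Omega'$ lies in the closure of the
orbit of $\Omega$. This relation is transitive, preserves associativity
and the invariants, and is compatible with projection onto $\cW$. In this
section we prove:

\begin{Proposition}
\label{prop:deg}
In cases (ii) and (iii) of Proposition~\ref{prop:three}, either
$c_4(\Omega)=c_6(\Omega)=0$ or $\Omega \dg \la\Lambda$ for some
$\la \ne 0$.
\end{Proposition}

\begin{Lemma}
\label{lem:local}
If $\Omega \in \cQ(\C)$ and every $A_\ell$ is local, then
$c_4(\Omega)=c_6(\Omega)=0$.
\end{Lemma}

\begin{Proof}
An element $a \in \ell^\perp$ has trace zero, and so is nilpotent. Hence
$n\langle a,a \rangle$, which is the trace of $a^2$, is zero. So the
polynomial $M_\ell(x)$ in $\ell$ and $x$ is divisible by the non-degenerate
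quadratic form $\sum \ell_ix_i$. Since $\Omega$ is divergence-free, the
definition of $M_{ij}$ gives $\sum_i \partial M_{ij}/\partial x_i = 0$.
Thus $M_\ell(x)$ is killed by the corresponding Laplacian
$\sum \partial^2/\partial\ell_i\partial x_i$. A harmonic polynomial that
is divisible by the quadratic form is zero. So all the $M_{ij}$ and
$N_{ijk}$ vanish.
\end{Proof}

We use the following degeneration twice. Suppose that $V = V_1 \oplus V_2$
with
\[ \Omega(V_1,V_1) \subset S^2V_1 \quad \text{ and } \quad
   \Omega(V_1,V_2) \subset V_1V. \]
Let $t$ act by scaling $V_1$ and fixing $V_2$. Letting $t \to 0$ gives
$\Omega \dg \gr\Omega$, where $\gr\Omega$ retains only the component of
$\Omega(V_i,V_j)$ in $V_iV_j$. If $\Omega_1$ and $\Omega_2$ are matrices on
$V_1$ and $V_2$, we write $\Omega_1 \oplus \Omega_2$ for their extension
by zero on $V_1 \times V_2$.

\begin{Lemma}
\label{lem:split}
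In case (iii) of Proposition~\ref{prop:three}, $\Omega$ degenerates,
modulo trivial matrices, to a direct sum $\Omega_1 \oplus \Omega_2$ with
$V_1,V_2 \ne 0$.
\end{Lemma}

\begin{Proof}
We have $\Hom(\cT^*,\cO(-1)) = V$. So the generically surjective map
$\cT^* \to \cO(-1)^k$ is the restriction map
$\cT^* \to V_1^* \otimes \cO(-1)$ for a subspace $V_1 \subset V$ of
dimension $k$. Adding a trivial matrix to $\Omega$, we may assume that the
component $\cT^* \to \cO$ of the homomorphism is zero.

The component
$S^2V_1^* \otimes \cO(-2) \to V_1^* \otimes \cO(-1)$ of the product on
$\cB$ is a bilinear map $\Psi : V \times V_1 \to S^2V_1$. Since we have a
homomorphism of algebras, $\Omega(\ell,u)$ and $\Psi(\ell,u)$ agree on
$\ell^\perp$ for all $u \in V_1$. By Lemma~\ref{lem:div},
\[ \Omega(\ell,u) = \Psi(\ell,u) + \ell\,\alpha(u) \]
for a linear map $\alpha : V_1 \to V$. Putting $\ell=u$ shows that
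$\alpha(V_1) \subset V_1$. So for any complement $V_2$ the matrix
$\gr\Omega$ is defined, and it sends $(v,u) \in V_2 \times V_1$ to
$v\alpha(u)$. Adding the trivial matrix with $\theta = \alpha \oplus 0$
removes these terms.
\end{Proof}

Let $\la \in \C$. A matrix $\Omega$ on a space $U$ of any positive
dimension has {\em type $\la$} if for every $\ell \in U$ the product
\[ a * b = a \circ b + \tfrac{\la}{2}\big(\ell(a)b + \ell(b)a\big) \]
is associative on the whole of $U^*$. This is a closed condition. Since
$\ell(a \circ b)=0$ we have
\begin{equation}
\label{char}
\ell(a*b) = \la\,\ell(a)\ell(b).
\end{equation}
Expanding $(a*b)*c$ then shows that $\Omega$ has type $\la$ if and only if
\begin{equation}
\label{type}
(a \circ b) \circ c - a \circ (b \circ c)
 = \tfrac{\la^2}{4}\,\ell(b)\big(\ell(c)a - \ell(a)c\big)
 \qquad \text{for all } a,b,c \in U^*.
\end{equation}

\begin{Lemma}
\label{lem:blocks}
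If $\Omega_1 \oplus \Omega_2$ is associative and $V_1,V_2 \ne 0$, then
there exists $\la$ such that $\Omega_1$ and $\Omega_2$ both have type
$\la$.
\end{Lemma}

\begin{Proof}
Write $\ell = \ell'+\ell''$ with $0 \ne \ell' \in V_1$ and
$0 \ne \ell'' \in V_2$. Then $(V^*,\circ_\ell)$ is the direct product of
$(V_1^*,\circ_{\ell'})$ and $(V_2^*,\circ_{\ell''})$, and $\ell^\perp$
surjects onto each factor. In \eqref{assoc} take
$a \in V_2^* \cap \ell^\perp$ and $c \notin V_2^*$. Projecting to $V_1^*$
gives $\langle a,b \rangle = 0$. The same holds for
$a \in V_1^* \cap \ell^\perp$. Therefore
\[ \langle a,b \rangle = \kappa\,\ell'(a)\ell'(b)
   = \kappa\,\ell''(a)\ell''(b) \]
for some $\kappa = \kappa(\ell)$. Projecting \eqref{assoc} to the two
factors gives \eqref{type} for $(\Omega_1,\ell')$ and for
$(\Omega_2,\ell'')$, with $\kappa$ in place of $\la^2/4$.

Since $n \ge 3$ we may assume $\dim V_1 \ge 2$. Then the tensor
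multiplying $\kappa$ in the first of these identities is non-zero for
every $\ell' \ne 0$. So $\kappa$ depends only on $\ell'$, and is a regular
function on $\PP(V_1)$. It is therefore constant.
\end{Proof}

\begin{Lemma}
\label{lem:type}
Let $\Omega$ be a matrix of type $\la$ on $U$. If $\la \ne 0$ then
$\Omega$ degenerates, under $\GL(U)$, to $(\la\sign(j-i)x_ix_j)$. If
$\la=0$ then it degenerates to a matrix of type $0$ for which all the
algebras $(U^*,\circ_\ell)$ are nilpotent.
\end{Lemma}

\begin{Proof}
We use induction on $k = \dim U$. If $k=1$ then $\Omega=0$, so let
$k \ge 2$. The rule
$(\ell \otimes a)(\ell \otimes b) = \ell \otimes (a*b)$ makes
$\cA = \cO \oplus (U^* \otimes \cO(-1))$ a sheaf of algebras on $\PP(U)$.
The second summand is an ideal, and defines a component
$\cX_0 \cong \PP(U)$ of $\Spec\cA$. By \eqref{char}, $\cA$ surjects onto
$\cO \times \cO$ if $\la \ne 0$, and onto $\cO[t]/(t^2)$ if $\la=0$. If
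$\cX_0$ is the only irreducible component, then $\la=0$ and the algebras
$(U^*,\circ_\ell)$ are already nilpotent.

Suppose there are other components. For a line $L \subset \PP(U)$ we have
$h^0(\cA|_L)=1$, so the inverse image of $L$ is connected. Hence some
other component $\cX_1$ meets $\cX_0$ above a general line $L$. Let
$\cI \subset U^* \otimes \cO(-1)$ be the ideal of the reduced scheme
$\cX_0 \cup \cX_1$. Then $\cA/\cI$ is torsion-free, and so is locally free
along $L$. Its restriction to $L$ defines a reduced curve, which is
connected since, by Bertini's theorem, the inverse image of $L$ in $\cX_1$
is irreducible. So this restriction is $\cO_L \oplus \mathcal{F}$, where
$\mathcal{F}$ is a locally free quotient of $\cO_L(-1)^k$ without
sections. It follows that $\mathcal{F}$ is a sum of copies of $\cO_L(-1)$,
and so the fibre of $\cI$, viewed as a subspace of $U^*$, is constant
along $L$. Since two general points lie on a general line, the general
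fibre of $\cI$ is $U_1^\perp$ for a fixed subspace
$0 \ne U_1 \subset U$.

If $U_1=U$ then $\cI=0$, and $\Spec\cA$ is reduced with two components, of
degrees $1$ and $k \ge 2$. This contradicts the surjection in the first
paragraph. So $U = U_1 \oplus U_2$ with $U_2 \ne 0$. The subspace
$U_1^\perp$ is an ideal of $(U^*,*)$ for general $\ell$, hence for all
$\ell$. In other words
\[ \Omega(\ell,u) + \la\ell u \in S^2U_1
   \qquad \text{for all } \ell \in U,\ u \in U_1. \]
So $\gr\Omega$ is defined, and sends $(u,v) \in U_1 \times U_2$ to
$\la uv$. It has type $\la$. So do its two diagonal blocks, since for
$\ell \in U_i$ the restriction $U^* \to U_i^*$ is a homomorphism. The
group $\GL(U_1) \times \GL(U_2)$ fixes the off-diagonal block, and we
finish by applying the inductive hypothesis to the diagonal blocks.
\end{Proof}

\begin{ProofOf}{Proposition~\ref{prop:deg}}
Case (ii) is Lemma~\ref{lem:local}. In case (iii) we apply
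Lemmas~\ref{lem:split} and~\ref{lem:blocks}, and then degenerate both
blocks as in Lemma~\ref{lem:type}. If $\la=0$ we reach a matrix for which
$\ell^\perp$ is a nilpotent ideal of $A_\ell$ for every $\ell$.
Lemma~\ref{lem:local} applies to its projection onto $\cW$, and so
$c_4(\Omega)=c_6(\Omega)=0$. If $\la \ne 0$ we add the trivial matrix with
$\theta = \la \oplus 0$, and reach $(\la\sign(j-i)x_ix_j)$ in all $n$
variables. Its projection onto $\cW$ is $(\la/n)\Lambda$.
\end{ProofOf}

\section{Proof of Theorem~\ref{thm:crit}}
\label{sec:pf}

First let $K=\C$. That (i) implies (ii) follows from
Proposition~\ref{prop:smooth} and Theorem~\ref{thm:fisher}. The
proposition also recovers the general hyperplane section of $C$ from the
idempotents of $A_\ell$. So $\Omega$ determines $C$, and hence $\omega$.

Conversely let $\Omega \in \cQ(\C)$ with $\Delta(\Omega) \ne 0$. By
Proposition~\ref{prop:deg} and \eqref{invLambda} we are in case (i) of
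Proposition~\ref{prop:three}. By Proposition~\ref{prop:smooth} and
Lemma~\ref{lem:iso} there is a pair $(C,\omega)$ with
$\Omega = \la\,\Omega(C,\omega) = \Omega(C,\la^{-1}\omega)$.

For general $K$, the data in (i) are defined over a finitely generated
subfield, which we may embed in $\C$. This gives (ii) and the uniqueness.
Given (ii), let $K_0$ be the field generated by the coefficients of
$\Omega$, and embed $K_0$ in $\C$. The resulting pair $(C,\omega)$ over
$\C$ is unique, so it is fixed by all automorphisms of $\C$ over $K_0$. It
is therefore defined over $K_0 \subset K$. This proves
Theorem~\ref{thm:crit}.

\section{The covering map}
\label{sec:cov}

We keep the notation of Section~\ref{sec:hyp}. Our aim is to show that $Z$
restricts to the Wronskian on $C$. Recall the classical formula
\begin{equation}
\label{wronskian}
\det\big(\mathbf{x}(z),\mathbf{x}'(z),\ldots,\mathbf{x}^{(n-1)}(z)\big)
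 = c\,\sigma(nz), \qquad c \ne 0.
\end{equation}
Indeed both sides are entire, become elliptic on division by
$\sigma(z)^{n^2}$, and vanish at the $n^2$ points of order dividing $n$.

Fix $z_0$ with $nz_0 \notin \Pi$. We filter $V$ by order of vanishing at
$z_0$, and its tensor powers by total order of vanishing. By
\eqref{wronskian}, taking leading terms identifies the graded space of $V$
with the polynomials of degree less than $n$. We use $z$ and $w$ also for
the variables in these polynomials. Let $d$ be differentiation, and let
$D = (z-w)^{-1}(1-\tau)$ be the divided difference. Subscripts indicate
the tensor factors on which an operator acts, so that $\delta = d_1-d_2$.

By \eqref{theta}, $T$ lowers the filtration by at most $1$, and induces on
the graded space the map
\[ \overline{T} = nD - G, \qquad \text{where } G = \delta(1-\tau). \]
The definition of $S$ says that $S = \tr_3(T_{23}T_{13})$, where $\tr_3$
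is the trace over the third factor of $V^{\otimes3}$. So $S$ and $R$ lower
the filtration by at most $2$, and $T_m$ by at most $2m+1$. The induced
maps $\overline{S}$, $\overline{R}$, $\overline{T}_m$ are obtained from
$\overline{T}$ by the same formulae.

\begin{Lemma}
\label{lem:R}
We have $\overline{R} = \frac12(\delta^2 - nD\delta - n\delta D)$.
\end{Lemma}

\begin{Proof}
The coefficient of $w^b$ in $D(z^aw^b)$ is $z^{a-1}$ if $b<a$ and $0$
otherwise. For $b \ge 1$, that in $D(z^aw^{b-1})$ is $z^{a-2}$ if $b<a$
and $0$ otherwise. So for $i=1,2$,
\[ \tr_3 D_{i3} = d_i, \qquad \tr_3(D_{i3}d_3) = \tfrac12 d_i^2. \]
For any operator $F$ on two factors we have
$\tr_3(F_{23}\tau_{13}) = F_{21}$ and $\tr_3(\tau_{23}F_{13}) = F_{12}$.
Writing $G_{i3} = d_i - d_3 - d_i\tau_{i3} + \tau_{i3}d_i$ we find
$\tr_3 G_{i3} = nd_i$ and $\tr_3(G_{i3}d_3)=0$. Hence
$\tr_3\overline{T}_{23} = 0$ and
$\tr_3(\overline{T}_{23}d_3) = \frac n2 d_2^2$. Using also
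$\overline{T}_{21} = -\overline{T}_{12}$ and the standard identity
$D_{23}D_{13} = D_{12}D_{23} - D_{13}D_{12}$, we obtain
\begin{align*}
\tr_3(D_{23}D_{13}) &= Dd_2 - d_1D, \\
\tr_3(G_{23}D_{13}) &= d_1d_2 - \tfrac12 d_1^2 + [D,d_2], \\
\tr_3(\overline{T}_{23}G_{13}) &= -\tfrac n2 d_2^2 + [d_1,\overline{T}].
\end{align*}
Now $\overline{S}$ is the combination of these three lines with
coefficients $n^2$, $-n$, $-1$. Since $d_1+d_2$ commutes with $D$ and
$\tau$, and $\tau\delta = -\delta\tau$, we have
\[ Dd_2-d_1D = -\tfrac12(D\delta+\delta D), \quad
   [D,d_2] = \tfrac12[\delta,D], \quad
   [d_1,\overline{T}] = \tfrac n2[\delta,D] + \tau\delta^2. \]
Therefore
\[ 2\overline{S} = (n-2\tau)\delta^2 - n(n-2)D\delta - n(n+2)\delta D. \]
The lemma follows since $\tau D = D$ and $\tau\delta D = -\delta D$.
\end{Proof}

The formulae for $\overline{T}$ and $\overline{R}$ make sense on all of
$\C[z,w]$, where they commute with multiplication by $z+w$. Put $t = z-w$.
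Then
\begin{equation}
\label{powers}
\begin{aligned}
\overline{T}t^j &= 0, & \overline{R}t^j &= 2j(j-1-n)t^{j-2}
  && \text{for $j$ even,} \\
\overline{T}t^j &= 2(n-2j)t^{j-1}, \quad
  & \overline{R}t^j &= 2(j-1)(j-n)t^{j-2} && \text{for $j$ odd.}
\end{aligned}
\end{equation}

\begin{Proposition}
\label{prop:Z}
We have $Z(\mathbf{x}(z)) = c'\sigma(nz)$ for a constant $c' \ne 0$.
\end{Proposition}

\begin{Proof}
We claim that for $m \ge 1$ and $j$ odd,
\[ \overline{T}_m t^j
   = -2n(-4)^m m!\,(j-1)(j-3)\cdots(j-2m+1)\,t^{j-2m-1}. \]
For $m=1$, \eqref{powers} gives the coefficient
\[ 4(j-1)\big((n-2j)(j-2-n) - (j-n)(n-2j+4)\big) = 8n(j-1). \]
In passing from $m$ to $m+1$, both terms of the commutator are multiples
of $(j-1)(j-3)\cdots(j-2m-1)$, and the constant is multiplied by
$2(j-2m-2-n) - 2(j-n) = -4(m+1)$. This proves the claim. Together with
$\overline{T}t = 2(n-2)$, it shows that $\overline{T}_mt^{2m+1} \ne 0$ for
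all $m \ge 0$. Modulo $z+w$ the monomial $z^mw^{m+1}$ is a non-zero
multiple of $t^{2m+1}$. So $\gamma_m = \overline{T}_m(z^mw^{m+1})$ is a
non-zero constant, depending only on $m$ and $n$.

Let $v_a = \mathbf{x}^{(a)}(z_0)/a!$ for $0 \le a<n$, and let
$f_0,\ldots,f_{n-1}$ be the dual basis of $V$. Then $f_a$ has leading term
$(z-z_0)^a$. At the point $\mathbf{x}(z_0) = v_0$ we have
\[ \beta_m = \sum_{a<b} T_m(f_a \otimes f_b)(z_0,z_0)\; v_a \wedge v_b. \]
The terms with $a+b > 2m+1$ vanish. So for $m \le n-2$,
\[ \beta_m \equiv \gamma_m\, v_m \wedge v_{m+1}
   \pmod{v_0,\ldots,v_{m-1}}. \]
The right side of \eqref{defZ} is therefore a product of the $\gamma_m$
times $v_0 \wedge \ldots \wedge v_{n-1}$. We conclude by
\eqref{wronskian}.
\end{Proof}

Next we show that $M$ restricts on $C$ to a multiple of Hirota's second
bilinear derivative.

\begin{Lemma}
\label{lem:M}
We have
$M_{ij}(\mathbf{x}(z)) = -2(n-1)(n-2)(x_i''x_j - 2x_i'x_j' + x_ix_j'')$.
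\end{Lemma}

\begin{Proof}
For a symmetric tensor $F$ put $h(z) = F(z,z)$ and
\[ r_F(z) = \big(4SF + 2(n-1)(n-2)\delta^2F\big)(z,z). \]
We must show that $r_F=0$. If $h(z_0)=h'(z_0)=0$ then $F$ vanishes to
order $2$ at $(z_0,z_0)$. Since $\overline{S}t^2 = -4(n-1)(n-2)$ and
$\delta^2t^2=8$, and both operators kill $(z+w)^2$, it follows that
$r_F(z_0)=0$. Hence $r_F = uh + vh'$ for functions $u$ and $v$ independent
of $F$. These extend to entire functions, since at any point of $\C$ the
values of $h$ and $h'$ can be prescribed.

Under translation by $\varpi \in \Pi$, with quasi-period $\eta$, the
function $F$ is multiplied by $\exp(n\eta(z+w+\varpi))$. Since $\delta$
kills $z+w$, the functions $r_F$ and $h$ are multiplied by the same
factor. So $v$ is periodic, hence constant, and
$u(z+\varpi) = u(z) - 2nv\eta$. Then $u+2nv\zeta$ is an elliptic function
with at most a single simple pole. Thus $v=0$ and $u$ is constant.

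To find $u$ we write $C$ as $y^2 = x^3+a_4x+a_6$ with $x=\wp$, and use the
basis $(x_0,x_2,x_3,x_4,\ldots) = \sigma^n(1,x,y,x^2,\ldots)$. Taking
$F = x_0 \otimes x_0$ gives
\[ M_{00}/x_0^2 = 4n(n-1)(n-2)\wp + u. \]
Give $x_i$ and $a_i$ weight $i$. By \cite[Theorem 7.1]{jac} each
$\Omega_{rs}$ is a polynomial in these quantities, with rational
coefficients, of weight $r+s+1$. So $M_{00}$ has weight $2$, and is a
multiple of $x_0x_2$. Therefore $u=0$.
\end{Proof}

\begin{ProofOf}{Theorem~\ref{thm:cov}}
We write $Z_i$ and $Z_{ij}$ for the partial derivatives of $Z$, and
evaluate all forms at $\mathbf{x}(z)$. Put
$W_{ij} = x_i''x_j - 2x_i'x_j' + x_ix_j''$. By Euler's identity,
\begin{align*}
\textstyle\sum Z_iZ_jW_{ij} &= \textstyle 2nZ\sum Z_ix_i'' - 2(Z')^2, \\
\textstyle\sum Z_{ij}W_{ij}
  &= \textstyle 2(n-1)\sum Z_ix_i'' - 2\sum Z_{ij}x_i'x_j'.
\end{align*}
So by Proposition~\ref{prop:Z},
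\[ \textstyle\sum (Z_iZ_j - ZZ_{ij})W_{ij} = 2\big(ZZ''-(Z')^2\big)
   = -2n^2\wp(nz)Z^2. \]
By Lemma~\ref{lem:M} we get $X = 36(n-2)^2\wp(nz)Z^2$. Since
$\Omega_{ij} = (n-2)(x_i'x_j - x_ix_j')$, Euler's identity also gives
\[ Y = \frac{3(n-2)}{n}(X'Z - 2XZ') = 108(n-2)^3\wp'(nz)Z^3. \]
In particular $Y$ is non-zero at the zeros of $Z$.

The map $\gamma : z \mapsto (36(n-2)^2\wp(z),\,108(n-2)^3\wp'(z))$ is an
isomorphism from $C$ to a curve $y^2=x^3+ax+b$, and pulls back $3dx/y$ to
$dz/(n-2) = \omega$. An equation of this shape is determined by the pair
$(C,\omega)$, so by Theorem~\ref{thm:fisher} the curve is $E_\Omega$. We
have shown that $(X/Z^2,Y/Z^3) = \gamma(nz) = n\gamma(z)$. This gives the
syzygy. The points of a hyperplane section sum to $0$, so it also gives
the formula for $\pi$. That formula is unchanged if we compose $\gamma$
with a translation.
\end{ProofOf}

\section{The space of all matrices}
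\label{sec:space}

In this section we prove Theorem~\ref{thm:space}. The matrices
$\Omega(C,\omega)$ are the $\PGL_n$-translates of the family in
\cite[Theorem 7.1]{jac} attached to the elliptic curves
$y^2=x^3+a_4x+a_6$. This family is polynomial in $a_4$ and $a_6$, its
invariants are non-zero multiples of $a_4$ and $a_6$, and the stabilisers
are finite. So $\cS$ is an irreducible cone of dimension $n^2+1$, and it
is contained in $\cQ$. Specialising to a nodal cubic gives a point of
$\cS$ with $\Delta=0$ and $c_4 \ne 0$. As in Section~\ref{sec:pf}, case
(i) of Proposition~\ref{prop:three} forces $\Delta \ne 0$. So
$\Lambda \in \cS$ by Proposition~\ref{prop:deg}.

\begin{Proposition}
\label{prop:tgt}
The tangent space to $\cQ$ at $\Omega(C,\omega)$, or at $\Lambda$, has
dimension at most $n^2+1$.
\end{Proposition}

\begin{Proof}
If $n=3$ then $\dim\cW=10$, so we assume $n \ge 4$. In the case of
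$\Lambda$ we take $C$ to be the $n$-gon whose edges join $\eps_k$ to
$\eps_{k+1}$, with subscripts read mod $n$. Then \eqref{table} holds for
every $\ell$ with non-zero coefficients, with
$p_k = \eps_k/\ell_k - \eps_{k+1}/\ell_{k+1}$. Indeed $\Lambda$ is fixed
by the diagonal torus, so we may take all $\ell_i=1$, and then
\[ x_j(p_k \circ p_m) = \tfrac12\big(\chi_k(j)x_j(p_m)
   + \chi_m(j)x_j(p_k)\big), \]
where $\chi_k(j)$ is $n-2$ if $j \in \{k,k+1\}$ and $-2$ otherwise.

In either case let $\Omega'$ be a tangent vector, with product $\circ'$.
Let $a=p_i$ and $b=p_j$ with $i \ne j$. By \eqref{table}, multiplication
by $a$ or $b$ is $-1$ on $\ell^\perp$ modulo $a$ and $b$. Linearising
\eqref{law} for the triple $(a,a,b)$ gives, modulo $a$ and $b$,
\[ 0 \equiv (a \circ a) \circ' b + (a \circ' a) \circ b
   - a \circ' (a \circ b) - a \circ (a \circ' b)
   \equiv n\,(a \circ' b). \]
Write $\Omega'[P,Q] \in \wedge^2V^*$ for the form
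$(f,g) \mapsto \Omega'(f,g)(P,Q)$, using the same letter for a point and a
vector representing it. Taking $\ell$ general through general points $P$
and $Q$, and then using continuity, we deduce that
\begin{equation}
\label{tangent}
\Omega'[P,Q] \wedge P \wedge Q = 0
\end{equation}
for all $P,Q \in C$, where in the case of the $n$-gon $P$ and $Q$ are
taken from different edges. Let $\cE$ be the space of all matrices
satisfying \eqref{tangent}. It contains the trivial matrices, so it
suffices to show that $\dim\cE \le 2n^2$.

\smallskip

(a) Suppose $C$ is smooth, and put $\cL = \cO_C(1)$. For $Q \in C$,
projection from $Q$ gives an exact sequence of vector bundles
\[ 0 \to \cL^{-1}(Q) \to (V^*/\C Q) \otimes \cO_C \to \cG_Q \to 0. \]
By Serre duality the first map is an isomorphism on $H^1$, and so
$H^0(\cG_Q) = V^*/\C Q$. Let $\Omega' \in \cE$. The map
$P \mapsto \Omega'[P,Q] \bmod Q$ sends $\cL^{-1}$ into the subbundle
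$\cL^{-1}(Q) \otimes \cG_Q$ of $\wedge^2(V^*/\C Q) \otimes \cO_C$, and so
is a section $s_Q$ of $\cG_Q(Q)$. Putting $P=Q$, we see that
$Q \mapsto \Omega'[Q,Q] \bmod Q$ is a section of
$\cT_C \otimes \cN \cong \cN$, where $\cN$ is the normal bundle of $C$.

If this section is zero then each $s_Q$ lies in $H^0(\cG_Q)$. So there is
a unique $u(Q) \in V^*/\C Q$ with $\Omega'[P,Q] \equiv P \wedge u(Q)$
modulo $Q$ for all $P$, and $u$ is a section of $\cT_{\PP^{n-1}}|_C$. If
$u$ is also zero then by symmetry $\Omega'[P,Q] = \phi(P,Q)\,P \wedge Q$,
where $\phi$ is a skew-symmetric function on $C \times C$ with at most a
simple pole along the diagonal. Since $C$ has genus one, $\phi$ is
constant in each variable, and so $\Omega'=0$. By the Euler sequence $\cN$
and $\cT_{\PP^{n-1}}|_C$ both have $h^0=n^2$. Therefore
$\dim\cE \le 2n^2$.

\smallskip

(b) Suppose $C$ is the $n$-gon. Then $\cE$ is a sum of weight spaces for
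the diagonal torus. There are three kinds of weight vector $\Omega'$. In
each case the values not listed are zero.

First, $\Omega'[\eps_k,\eps_m] = \eps_i \wedge \eps_j$ for a single choice
of indices with $\{i,j\} \cap \{k,m\} = \emptyset$. Taking
$(P,Q) = (\eps_k,\eps_m)$ in \eqref{tangent} forces $k=m$. Taking
$(\eps_k+\eps_{k\pm1},\eps_k)$ then forces $\{i,j\} = \{k-1,k+1\}$. These
weights contribute at most $n$ in all.

Secondly, for fixed $i \ne k$,
$\Omega'[\eps_k,\eps_m] = b_m\,\eps_i \wedge \eps_m$ for $m \ne i$. Taking
$(\eps_k,\eps_m+\eps_{m+1})$ shows that $b_m$ is constant on each arc of
vertices strictly between $i$ and $k$. If $i$ and $k$ are adjacent there
is only one such arc. If not, taking
$(\eps_k+\eps_{k-1},\eps_k+\eps_{k+1})$ gives $b_k = b_{k-1}+b_{k+1}$. So
each of these $n(n-1)$ weights contributes at most $2$.

Thirdly, $\Omega'[\eps_k,\eps_m] = b(\eps_k,\eps_m)\,\eps_k \wedge \eps_m$
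for all $k,m$, where $b$ is an alternating form on $V^*$. Put
$p_k = \eps_k-\eps_{k+1}$. Taking $(p_k,p_m)$ on disjoint edges gives
$b(p_k,p_m)=0$. Since $\sum p_m=0$ it follows that $b(p_k,p_{k+1})$ is
independent of $k$. So the restriction of $b$ to the hyperplane spanned by
the $p_k$ depends on one parameter, and this weight contributes at most
$1+(n-1)$.

Adding up, $\dim\cE \le n + 2n(n-1) + n = 2n^2$.
\end{Proof}

\begin{ProofOf}{Theorem~\ref{thm:space}}
(i) The points near which $\cQ$ is smooth and equal to $\cS$ form an open
subset of $\cQ$, stable under $\PGL_n$ and scaling. By
Proposition~\ref{prop:tgt} it contains $\Lambda$ and all the
$\Omega(C,\omega)$. It therefore contains every point that degenerates to
a non-zero multiple of $\Lambda$. By Propositions~\ref{prop:three}
and~\ref{prop:deg} this accounts for all points with
$(c_4,c_6) \ne (0,0)$.

(ii) Let $p = \eps_1+\eps_2+\eps_3$ and $q = \eps_4+\eps_5+\eps_6$. The
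forms
\[ f_1 = x_1-x_2, \quad f_2 = x_2-x_3, \quad
   f_3 = x_4-x_5, \quad f_4 = x_5-x_6 \]
vanish at $p$ and $q$. At $\xi p+\eta q$ we have
$\Lambda(f_1,f_2) = n\xi^2$ and $\Lambda(f_3,f_4) = n\eta^2$, and the
other $\Lambda(f_i,f_j)$ with $i<j$ are zero. Since $n \ge 8$ we may write
$V = V_1 \oplus V_2$ with $\dim V_2=4$, where $V_1$ contains
$f_1,\ldots,f_4$ and vanishes at $p$ and $q$. Consider the linear space
$\Sigma = \Hom(\wedge^2V_1,S^2V_2) \subset \cW$.

Let $t$ act by scaling $V_1$, multiply by $t^2$, and let $t \to 0$. This
shows that the component of $\Lambda$ in $\Sigma$ belongs to $\cS$. Now
$\cS \cap \Sigma$ is closed and stable under $\GL(V_1) \times \GL(V_2)$.
It is therefore stable under composition with arbitrary endomorphisms of
$V_1$ and $V_2$. So it contains
\[ (a_1 \wedge a_2) \otimes u^2 + (a_3 \wedge a_4) \otimes v^2
   \qquad \text{for all } a_i \in V_1^*,\ u,v \in V_2. \]
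The elements $(a_1 \wedge a_2) \otimes u^2$ span $\Sigma$. A quadric
vanishing on $\cS$ vanishes on these elements and on their pairwise sums.
It therefore vanishes on $\Sigma$, and likewise on all the
$\PGL_n$-translates of $\Sigma$.

The space $\Sigma = \Hom(\wedge^2(V/V_2),S^2V_2)$ depends only on $V_2$,
and a general element of $\Sigma$ determines $V_2$. So the union of the
translates has dimension $10\binom{n-4}{2} + 4(n-4) = 5n^2-41n+84$. For
$n \ge 8$ this exceeds $n^2+1 = \dim\cS$.
\end{ProofOf}

\section{Covers of projective space}
\label{sec:covers}

It remains to prove Proposition~\ref{prop:three}. Let $\cX$ be an
irreducible normal variety, finite and surjective over $\PP(V)$. We use
the following standard facts.

\begin{enumerate}
\item[(a)] The inverse image of every line is connected. The inverse image
of a general linear subspace of positive dimension is irreducible and
normal. See \cite[Section 3.3]{Laz} and \cite[Section 3.4]{FOV}.
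\item[(b)] On a normal projective variety of dimension at least $2$, the
inverse of an ample line bundle has $H^1=0$ \cite{Mum}.
\item[(c)] $\Pic^0\cX$ is an abelian variety of dimension $h^1(\cO_\cX)$
\cite{Kle}.
\item[(d)] The bundle $\cT^*$, of rank $n-1$ and degree $-n$, is stable
\cite[Chapter II, Section 1.3]{OSS}.
\end{enumerate}

The {\em sectional genus} of $\cX$ is the genus of the inverse image
$\Gamma$ of a general line $L$. The next lemma is a form of the
classification of varieties of sectional genus zero.

\begin{Lemma}
\label{lem:genus0}
If $\cX = \Spec\cB$ has degree $d$ and sectional genus $0$, then
$\cB \cong \cO.1 \oplus \cO(-1)^{d-1}$.
\end{Lemma}

\begin{Proof}
Let $\Gamma = \cX_1 \subset \cX_2 \subset \ldots \subset \cX_{n-1} = \cX$
be the inverse image of a general flag. By (a) and (b), $H^1(\cO_{\cX_k})$
injects into $H^1(\cO_{\cX_{k-1}})$. So all these groups vanish, and
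sections of $\cO(1)$ extend from $\Gamma$ to $\cX$. Since
$h^0(\cO_\Gamma)=1$ and $h^1(\cO_\Gamma)=0$ we have
$\cB|_L = \cO_L \oplus \cO_L(-1)^{d-1}$. We thus obtain a map
$\cO \oplus \cO(-1)^{d-1} \to \cB$ that is an isomorphism along $L$, and
hence outside codimension $2$. Both sheaves are reflexive, so it is an
isomorphism.
\end{Proof}

\begin{Lemma}
\label{lem:genus1}
If $\cX$ has degree $n$, sectional genus $1$ and $h^1(\cO_\cX)=1$, then
$\cX \cong \cX_C$ over $\PP(V)$ for a genus one normal curve
$C \subset \PP^{n-1}$.
\end{Lemma}

\begin{Proof}
By (c) the Poincar\'e bundle defines a non-constant morphism from $\cX$ to
an elliptic curve. Stein factorisation gives a morphism $\cX \to C$ with
connected fibres, where $C$ is a smooth curve of positive genus. Since
$H^1(\cO_C)$ injects into $H^1(\cO_\cX)$, the genus is $1$. Each fibre
maps onto a hypersurface in $\PP(V)$, and so meets $\Gamma$. Thus
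$\Gamma \to C$ is a surjective map of genus one curves, and is \'etale.

The variety $\cX \times_C \Gamma$ is \'etale over $\cX$, hence normal, and
has connected fibres over $\Gamma$, hence is irreducible. The inverse
image of $L$ in it is $\Gamma \times_C \Gamma$, which by (a) is connected.
As the diagonal is both open and closed, $\Gamma \to C$ is an isomorphism.

It follows that $\cX \to C \times \PP(V)$ is finite and birational onto a
divisor, of class $\cL \boxtimes \cO(1)$ with $\deg\cL=n$. The equation of
this divisor is a linear map $V \to H^0(C,\cL)$. This map is injective,
since the divisor is finite over $\PP(V)$, and so is an isomorphism. The
divisor is therefore $\cX_C$, for $C$ embedded by $|\cL|$. Since $\cX_C$
is smooth we have $\cX \cong \cX_C$.
\end{Proof}

\begin{ProofOf}{Proposition~\ref{prop:three}}
Write $\cA = \cA_\Omega$. On any line we have
\[ \cA|_L = \cO_L \oplus \cO_L(-1)^{n-2} \oplus \cO_L(-2), \]
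and so $h^0(\cA|_L) = h^1(\cA|_L) = 1$. Every irreducible component of
$\Spec\cA$ surjects onto $\PP(V)$, by flatness. Let $\Spec\cB$ be the
normalisation of a reduced component, and let $d$ be its degree. The map
$\cA \to \cB$ is generically surjective. So for general $L$ the map
$H^1(\cA|_L) \to H^1(\cB|_L)$ is surjective, and the sectional genus is
$0$ or $1$.

Suppose it is $1$ for some component. Then $d \ge 2$ and $\deg\cB=-d$. So
the image of $\cT^*$ in the torsion-free sheaf $\cB/\cO$ has rank $d-1$
and degree at most $-d$. If $d<n$ then (d) shows that this degree exceeds
$-(d-1)n/(n-1) > -d$, a contradiction. So $d=n$, and $\cA \to \cB$ is an
injection of reflexive sheaves with the same rank and degree. It is
therefore an isomorphism. Since $h^1(\cO \oplus \cT^*)=1$,
Lemma~\ref{lem:genus1} puts us in case (i).

Otherwise all components have sectional genus $0$. If one has degree at
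least $2$, then Lemma~\ref{lem:genus0} puts us in case (iii). So suppose
all have degree $1$, and are thus given by homomorphisms
$\chi_i : \cA \to \cO$. If there is only one we are in case (ii). If not,
then since the inverse image of every line is connected, two of them, say
$\chi_1$ and $\chi_2$, agree along a hypersurface. Their difference is a
non-zero section of $\cT$, and $H^0(\cT(-2))=0$, so the hypersurface is a
hyperplane. Then $(\chi_1,\chi_2)$ maps $\cA$, generically onto, to the
algebra of pairs of functions that agree on this hyperplane. This algebra
is $\cO.1 \oplus \cO(-1)$, and we are in case (iii).
\end{ProofOf}

\begin{thebibliography}{AKM$^3$P}
\frenchspacing

\bibitem[AKM$^3$P]{Mc+}
S.Y. An, S.Y. Kim, D.C. Marshall, S.H. Marshall, W.G. McCallum and
A.R. Perlis, Jacobians of genus one curves,
{\em J. Number Theory} 90 (2001), 304--315.

\bibitem[A]{And}
G.W. Anderson, Lacunary Wronskians on genus one curves,
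{\em J. Number Theory} 115 (2005), 197--214.

\bibitem[B]{quintic}
M. Bhargava, Higher composition laws, IV. The parametrization of quintic
rings, {\em Ann. of Math.} (2) 167 (2008), 53--94.

\bibitem[CFOSS]{CFOSS}
J.E. Cremona, T.A. Fisher, C. O'Neil, D. Simon and M. Stoll,
Explicit $n$-descent on elliptic curves, I. Algebra,
{\em J. reine angew. Math.} 615 (2008), 121--155.

\bibitem[F1]{g1inv}
T.A. Fisher, The invariants of a genus one curve,
{\em Proc. Lond. Math. Soc.} (3) 97 (2008), 753--782.

\bibitem[F2]{invenqII}
T.A. Fisher, {\em Invariant theory for the elliptic normal quintic, II.
The covering map}, arXiv:1303.2550.

\bibitem[F3]{jac}
T.A. Fisher, A formula for the Jacobian of a genus one curve of arbitrary
degree, {\em Algebra Number Theory} 12 (2018), 2123--2150. Our references
are to the version of October 2015, arXiv:1510.04327.

\bibitem[FR]{FR}
T.A. Fisher and L. Radi\v{c}evi\'c, {\em Computing structure constants for
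rings of finite rank from minimal free resolutions}, arXiv:2109.07845.

\bibitem[FOV]{FOV}
H. Flenner, L. O'Carroll and W. Vogel, {\em Joins and intersections},
Springer-Verlag, Berlin, 1999.

\bibitem[FMW]{FMW}
R. Friedman, J.W. Morgan and E. Witten, Vector bundles over elliptic
fibrations, {\em J. Algebraic Geom.} 8 (1999), 279--401.

\bibitem[K]{Kle}
S.L. Kleiman, The Picard scheme, in {\em Fundamental algebraic geometry},
Math. Surveys Monogr., 123, Amer. Math. Soc., Providence, RI, 2005,
235--321.

\bibitem[L]{Laz}
R. Lazarsfeld, {\em Positivity in algebraic geometry, I},
Springer-Verlag, Berlin, 2004.

\bibitem[M]{Mum}
D. Mumford, Pathologies III, {\em Amer. J. Math.} 89 (1967), 94--104.

\bibitem[OSS]{OSS}
C. Okonek, M. Schneider and H. Spindler, {\em Vector bundles on complex
projective spaces}, Progr. Math., 3, Birkh\"auser, Boston, 1980.

\bibitem[P]{Pol}
A. Polishchuk, {\em Feigin-Odesskii brackets, syzygies, and Cremona
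transformations}, arXiv:2204.09152.

\bibitem[R]{Rad}
L. Radi\v{c}evi\'c, {\em Capitulation discriminants of genus one curves},
arXiv:2212.00838.

\bibitem[S]{Shi}
T. Shirane, {\em A note on normal triple covers over $\PP^2$ with branch
divisors of degree 6}, arXiv:1211.2526.

\bibitem[W]{Weil}
A. Weil, Remarques sur un m\'emoire d'Hermite,
{\em Arch. Math.} (Basel) 5 (1954), 197--202.

\end{thebibliography}
\end{document}
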